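# Monadic second-order counting: bounded arithmetic and a quadratic trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Benthem and Icard showed that monadic second-order logic with cardinality comparison defines exactly the Presburger relations on finite models. They left open the power of its extension by tuple counting. We show that this extension defines exactly the $\Delta_0$ relations, level by level, and that counting pairs suffices. We then classify all extensions of the base logic by quadratic cardinality comparisons. Each has the power of Presburger arithmetic, of Presburger arithmetic with $\lfloor y\sqrt d\rfloor$ for a unique squarefree $d>1$, or of all of $\Delta_0$. Satisfiability is decidable exactly in the first two cases.

## 1. Introduction

### Setting

Structures have finitely many unary predicates and are finite unless stated otherwise. The $r$ predicates of a structure cut it into $2^r$ *regions*. The vector $x$ of region sizes is its *profile*, and $N=\sum x_i$ is its size.

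A logic *captures* a class of relations on $\mathbb N$ if, for every $r$, the sets of profiles defined by its sentences are exactly the $2^r$-ary relations in the class, disregarding the zero vector. For our classes, this also determines the "directly definable" relations of [1]. Finitely many profiles can be corrected by a first-order sentence, so we may always assume that $N$ is large.

As in [1], $\mathsf{MSO}(\#)$ is monadic second-order logic with comparisons $\#_x\varphi\succsim\#_y\psi$ of numbers of elements. The logics $\mathsf{MFO}(\sharp)$ and $\mathsf{MSO}(\sharp)$ are monadic first-order and second-order logic with comparisons of numbers of tuples. We write $\sharp_2$ when tuples have length at most two. A $\Sigma_k(\sharp)$ sentence has $k$ alternating blocks of set quantifiers, starting with $\exists$, followed by an $\mathsf{MFO}(\sharp)$ sentence.

For a set $\mathcal Q$ of integer polynomials, $\mathsf{MSO}(\#,\mathcal Q)$ extends $\mathsf{MSO}(\#)$ by the generalized quantifiers
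$$q(\#_x\varphi_1,\dots,\#_x\varphi_n)\ge0\qquad(q\in\mathcal Q).$$
Comparisons of numbers of pairs give polynomials of degree at most two.

We use the following classes of relations.

- $\mathrm{Pr}$ consists of those definable in $(\mathbb N,+)$.
- $\mathrm{Pr}_d$, for squarefree $d>1$, consists of those definable in $(\mathbb N,+,G_d)$, where $G_d=\{(x,y):x\ge y\sqrt d\}$.
- $E_k$ consists of those defined by $k$ alternating blocks of polynomially bounded quantifiers, starting with $\exists$, followed by a Boolean combination of polynomial inequalities [18].
- $\Delta_0=\bigcup_kE_k$.

### Previous results

Van Benthem and Icard proved that $\mathsf{MSO}(\#)$ captures $\mathrm{Pr}$ and is decidable [1, §4]. They also proved that $\mathsf{MFO}(\sharp)$ captures $E_0$ and is undecidable [1, §5]. They conjectured that $\mathsf{MSO}(\sharp)$ defines only $\Delta_0$ relations, expected it to reach only a restricted fragment, and left its exact power open [1, §5.3, Conjecture 1]. Fu and Zhao [5] characterized fragments of $\mathsf{MSO}(\#)$. In the presence of a linear order, Bès [2] proved a dichotomy: any cardinality relation that properly extends weak monadic second-order logic on $(\mathbb N,<)$ defines addition and multiplication.

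On the arithmetical side, $(\mathbb N,+,G_d)$ is decidable [9, 15]. Multiplication is definable from addition together with the range of a nonlinear polynomial [3], or with Büchi predicates for two independent bases [17]. It is also definable in $(\mathbb R,<,+,\mathbb Z)$ with two independent irrational scalars [10]. See [11] for a recent overview. These results allow unbounded quantifiers. A structure of size $N$ supplies only numbers of size $O(N)$, so we need definitions with linear bounds.

### New results

**Theorem A.** For every $k\ge1$, both $\Sigma_k(\sharp)$ and $\Sigma_k(\sharp_2)$ capture $E_k$. Both $\mathsf{MSO}(\sharp)$ and $\mathsf{MSO}(\sharp_2)$ capture $\Delta_0$.

This extends the theorem of [1] from level $0$ to all levels. It proves their conjecture and, contrary to their expectation, its converse. The proof is elementary. Our main result is the next theorem, whose case $\mathcal Q=\varnothing$ is their Presburger theorem.

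**Theorem B (trichotomy).** Let $\mathcal Q$ be any set of integer polynomials of degree at most two, in any numbers of variables. Then $\mathsf{MSO}(\#,\mathcal Q)$ captures exactly one of the following:

1. $\mathrm{Pr}$;
2. $\mathrm{Pr}_d$, for a unique squarefree $d>1$;
3. $\Delta_0$.

All these classes occur, $\mathrm{Pr}\subsetneq\mathrm{Pr}_d\subsetneq\Delta_0$, and the $\mathrm{Pr}_d$ are pairwise incomparable. For finite $\mathcal Q$, the class can be computed from $\mathcal Q$.

On infinite structures, write $q=q_+-q_-$ according to the signs of the coefficients, and read $q\ge0$ as $q_+\ge q_-$ in cardinal arithmetic.

**Corollary C.** For finite $\mathcal Q$ as above, satisfiability for $\mathsf{MSO}(\#,\mathcal Q)$ is decidable in cases 1 and 2 and undecidable in case 3. This holds both over finite structures and over all structures.

For example, the proportional quantifier "many" of [1] is $x_1x_4>x_2x_3$. Adding it alone to $\mathsf{MSO}(\#)$ gives the full power of $\mathsf{MSO}(\sharp)$. The quantifier "most pairs are pairs of $P$s" is $2x^2>(x+y)^2$. It gives $\mathrm{Pr}_2$, hence a decidable proper extension of $\mathsf{MSO}(\#)$.

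## 2. Preliminaries

For a set $\mathcal S$ of relations, let $\mathrm{Lin}(\mathcal S)$ be the class of relations definable in $(\mathbb N,0,1,+,\le,\mathcal S)$ with all quantifiers bounded by linear terms. This is a closure operator. Integers are coded as differences of natural numbers.

For a polynomial $q$, put $R_q=\{x\in\mathbb N^n:q(x)\ge0\}$. We write $\mathrm{Lin}(q)$ and $\mathrm{Lin}(\mathcal Q)$ for the classes generated by these relations. Let $\mathrm{Sq}=\{(u,w):w=u^2\}$.

We use three known results.

**F1** (Presburger; Ginsburg and Spanier [6]). $\mathrm{Lin}(\varnothing)=\mathrm{Pr}$. Every set in $\mathrm{Pr}$ is, effectively, a finite union of *linear sets* $\{a+\sum t_iv_i:t_i\in\mathbb N\}$, where $a,v_i\in\mathbb N^n$ and the *periods* $v_i$ are linearly independent.

**F2** (Hieronymi and Terry [9]; Schaeffer, Shallit and Zorcic [15]). For each $d$, there is an Ostrowski numeration system, with bounded ratios of consecutive place values, in which the graphs of addition and of $y\mapsto\lfloor y\sqrt d\rfloor$ are recognized by synchronous finite automata. Hence every relation in $\mathrm{Pr}_d$ is so recognized, and $(\mathbb N,+,G_d)$ is decidable.

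**F3** (Nepomnjaščiĭ [14]; Wrathall [19]; More and Olive [12]). Every language in deterministic logarithmic space lies in the linear time hierarchy. It is therefore definable in monadic second-order logic on words with addition of positions.

## 3. Proof of Theorem A

The first lemma uses the invariance argument of [1].

**Lemma 1.** Sentences of $\mathsf{MSO}(\#,\mathcal Q)$, $\Sigma_k(\sharp)$ and $\mathsf{MSO}(\sharp)$ define relations in $\mathrm{Lin}(\mathcal Q)$, $E_k$ and $\Delta_0$, respectively.

*Proof.* Treat free variables as additional predicates, with individual variables denoting singletons. We translate formulas inductively into conditions on the profile $x$.

An atomic formula says that certain regions are empty. A set quantifier becomes a block of quantifiers over $y_i\le x_i$, and the new profile has entries $y_i$ and $x_i-y_i$.

For a count or first-order quantifier, classify tuples by the regions of their entries and their equality pattern. There are finitely many types. The number of tuples of a given type is a product of falling factorials of the $x_i$. All tuples of one type give the expanded structure the same profile, which is an affine function of $x$. The inductive translation therefore determines which realized types satisfy the formula in the scope.

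A finite case distinction now turns each count into a polynomial in $x$. A count of single elements becomes a sum of some of the $x_i$. This step introduces no quantifiers, so formulas without set quantifiers have quantifier-free translations. ∎

The converse uses the standard device of splitting numbers into boundedly many digits; compare [7, 16].

**Lemma 2.** Let $k\ge1$, let $V\in E_k$, and let $\delta\in(0,1]$ be rational. For large $N=\sum x_i$, the relation $V(x)$ has a definition with $k$ alternating blocks of quantifiers over $[0,N]$, starting with $\exists$, whose matrix is a Boolean combination of linear inequalities and conditions $w=u^2\le\delta N$.

In particular, $\mathrm{Lin}(\mathrm{Sq})=\Delta_0$.

*Proof.* All quantified variables in an $E_k$ definition are below $N^m$, for fixed $m$ and large $N$. Move their bounds into the matrix and replace each variable by $\sum_{i<m}y_iN^i$ with $0\le y_i\le N$. The matrix is now a Boolean combination $\psi(z)$ of polynomial inequalities in numbers $z_i\le N$.

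It suffices to express any such $\psi$ in the required form using only existential quantifiers. We apply this to $\psi$ if the last block is existential, and to $\neg\psi$ otherwise.

Guess a base $b\ge2$, and call a witness a *digit* if it is required to be less than $b$. Require each $z_i$ to be a sum of $K=\lceil5/\delta\rceil$ numbers $u+vb$, with $u,v$ digits. Each polynomial in $\psi$ becomes a polynomial in $b$ and the digits. Repeatedly replace a product $uv$ of digits by $u'+v'b$, where the new digits are required to satisfy $uv=u'+v'b$. Each polynomial then takes the form $\sum_{i\le s}\ell_ib^i$, with $\ell_i$ affine in the digits. Thus $|\ell_i|\le Cb$ for a constant $C$.

Define integer carries by $c_0=0$ and
$$0\le\ell_i+c_i-c_{i+1}b<b.$$
They satisfy $|c_i|\le2C+2$, and the polynomial is nonnegative exactly when $c_{s+1}\ge0$. A finite disjunction over the possible carries expresses this by linear inequalities.

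The remaining nonlinear terms are products of two numbers $u,v\le b$. Guess these products and the relevant squares, and use $2uv=(u+v)^2-u^2-v^2$.

For any base $b$, the resulting conditions imply $\psi$. Conversely, take $b=\lfloor\sqrt{\delta N}/2\rfloor$. For large $N$ we have $N\le K(b^2-1)$, so the witnesses exist. They are all at most $4b^2\le\delta N$. ∎

*Proof of Theorem A.* Lemma 1 gives the upper bounds. For the lower bounds, apply Lemma 2 and replace each quantified number by the size of a quantified set.

The condition $|W|=|U|^2$ compares $\#_xW(x)$ with $\sharp_{x,y}(U(x)\wedge U(y))$. For a linear inequality, write each side as a sum of set sizes and ones, and choose distinct elements $z_j$ by first-order quantifiers. Then
$$\sum_j|Y_j|=\sharp_{u,v}\bigvee_j\bigl(u=z_j\wedge Y_j(v)\bigr),$$
and a summand $1$ is supplied by a disjunct $u=z_j\wedge v=u$. Hence the matrix lies in $\mathsf{MFO}(\sharp_2)$. ∎

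## 4. One quadratic field

Fix a squarefree $d>1$.

**Lemma 3.** $\mathrm{Pr}_d=\mathrm{Lin}(G_d)$.

*Proof.* Let $V(x,y)$ be in $\mathrm{Pr}_d$ and take an automaton for it, by F2. By pumping, the representation of the least witness $y$ exceeds the longest representation of an $x_i$ by a bounded number of places. So the least witness is $O(1+\max x_i)$. Every quantifier can therefore be bounded linearly. ∎

Code $\mathcal O=\mathbb Z[\sqrt d]$ by pairs of integers. Write $\bar\xi$ for the conjugate, $\mathrm{Nm}\,\xi=\xi\bar\xi$, and $\|\xi\|=\max(|\xi|,|\bar\xi|)$. The last quantity is comparable to the size of the coordinates of $\xi$. Addition, conjugation, multiplication by a fixed element, and the real order on $\mathcal O$ are in $\mathrm{Pr}_d$.

Let $\varepsilon$ be the least element of $\mathcal O$ greater than $1$ with norm $1$. Then $\varepsilon>3$, $\bar\varepsilon=\varepsilon^{-1}$, and the positive elements of norm $1$ form the set $U_d=\{\varepsilon^i:i\in\mathbb Z\}$.

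By rounding coordinates, every point of $\mathbb R^2$ is within sup-distance $d$ of a point $(\theta,\bar\theta)$ with $\theta\in\mathcal O$. Multiplying by a power of $\varepsilon$ gives:

$(\ast)$ For each $\rho>0$ there is $C$ such that, for all real $a,b$, some $\theta\in\mathcal O$ has $a\le\theta\le a+C$ and $|\bar\theta-b|<\rho$.

The next lemma supplies digits and quantification over sets of digit positions. It is a variant of the Ostrowski coding used by Hieronymi [8].

**Lemma 4.**

(a) $U_d\in\mathrm{Pr}_d$.

(b) There are a finite set $D\subset\mathcal O$ and digits $a_i(n)\in D$, for $n\in\mathbb N$ and $i\in\mathbb Z$, such that
$$n=\sum_{-K\le i<K}a_i(n)\varepsilon^i\quad\text{whenever }K\ge1\text{ and }\varepsilon^K>n.$$
For each $a\in D$, the relation $\{(n,\varepsilon^i):a_i(n)=a\}$ is in $\mathrm{Pr}_d$.

(c) There is a relation $\mathrm{Mem}\in\mathrm{Pr}_d$ such that, for every finite $S\subset\mathbb N$ and $k\in\mathbb N$, the element $\xi_S=\sum_{i\in S}\varepsilon^i$ satisfies $\mathrm{Mem}(\varepsilon^k,\xi_S)$ if and only if $k\in S$.

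*Proof.* (a) Let $F$ be the finite set $\{\theta\in\mathcal O:\|\theta\|\le d\}$. We claim that $\xi\ne0$ is a unit exactly when every $\eta\in\mathcal O$ with $|\eta|\le d|\xi|$ and $|\bar\eta|\le d|\bar\xi|$ lies in $F\xi$.

If $\xi$ is a unit, then $\eta/\xi\in F$. Otherwise choose $\theta\in\mathcal O$ with $\|1/\xi-\theta\|\le d$. Then $\eta=1-\theta\xi$ satisfies both bounds and is not in $\mathcal O\xi$. This proves the claim, and $U_d$ consists of the units with $\xi,\bar\xi>0$.

(b) Let $T_i$ be the least $\eta\in\mathcal O$ with $\eta\ge0$ and $|n-\bar\eta|\le\varepsilon^{-i}$. Apply $(\ast)$ with $\rho=1$, $a=0$, $b=n\varepsilon^i$, and multiply by $\varepsilon^i$. This gives a candidate at most $C\varepsilon^i$. There are finitely many such candidates, so $T_i$ exists and $T_i\le C\varepsilon^i$.

If $\varepsilon^{-i}\ge n$, then $T_i=0$. Suppose $\varepsilon^i>n$. Since $n$ is a candidate, $0\le T_i\le n$, so $|\mathrm{Nm}(n-T_i)|\le n\varepsilon^{-i}<1$. Hence $T_i=n$.

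Put $a_i=\varepsilon^{-i}(T_{i+1}-T_i)$. Then $|a_i|\le C\varepsilon$ and $|\bar a_i|\le2$, so the digits lie in a fixed finite set. The sum telescopes to $n$. Finally, $T_i$ is definable from $n$ and $\varepsilon^i$, and $a_i=a$ means $T_{i+1}-T_i=a\varepsilon^i$.

(c) Let $\mathrm{Mem}(\varepsilon^k,\xi)$ say that some $\eta\in\mathcal O$ satisfies
$$0\le\eta\le\tfrac12\varepsilon^k,\qquad 0\le\bar\xi-\bar\eta-\varepsilon^{-k}\le\tfrac12\varepsilon^{-k}.$$
Put $\xi=\xi_S$ and $\xi'=\xi_{S\cap[0,k)}$. Note that $\sum_{j\ge1}\varepsilon^{-j}<\frac12$. If $k\in S$, then $\eta=\xi'$ works.

Suppose that $k\notin S$ and some $\eta$ works. Then $\zeta=\varepsilon^k+\eta-\xi'$ lies in $[\frac12\varepsilon^k,\frac32\varepsilon^k]$. Its conjugate
$$\bar\zeta=(\bar\xi-\bar\xi')-(\bar\xi-\bar\eta-\varepsilon^{-k})$$
is a difference of two numbers in $[0,\frac12\varepsilon^{-k}]$. So $\zeta\ne0$ and $|\mathrm{Nm}\,\zeta|\le\frac34$, which is impossible. ∎

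## 5. Two quadratic fields

**Proposition 5.** If $d,e>1$ are distinct and squarefree, then $\mathrm{Lin}(G_d,G_e)=\Delta_0$.

*Proof.* By Lemma 2, it suffices to define $n_1n_2=n_3$ with quantifiers bounded by $O(n)$, where $n=1+n_1+n_2+n_3$. By Lemma 3, we may use any relation in $\mathrm{Pr}_d$ or $\mathrm{Pr}_e$.

Keep the notation of Section 4 for $d$. Let $K$ be least with $\varepsilon^K>n$. Code a *position* $i\in[0,K+O(1)]$ by $\varepsilon^i$, and a set $S$ of positions by $\xi_S$. These codes have size $O(n)$. By Lemma 4, we can use monadic second-order logic on the ordered positions. In particular, we can determine the residue of a position modulo any fixed integer.

*Step 1: approximate addition of positions.* For $(a,b,c,f)\in\mathbb Z^4$ and signs $s,t$, put
$$\omega_{st}=a+sb\sqrt d+tc\sqrt e+stf\sqrt d\sqrt e.$$
The vectors $(\omega_{st})$ form a lattice in $\mathbb R^4$. For a nonzero lattice vector, the product of the four entries is a nonzero integer, since it is a norm from $\mathbb Q(\sqrt d,\sqrt e)$.

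Put $\alpha=a+b\sqrt d$, $\beta=c+f\sqrt d$, $\gamma=a+c\sqrt e$ and $\mu=b+f\sqrt e$. With bars denoting conjugation in the respective quadratic fields,
$$\max_t|\omega_{+t}|=|\alpha|+|\beta|\sqrt e,\quad
\max_t|\omega_{-t}|=|\bar\alpha|+|\bar\beta|\sqrt e,\quad
\max_s|\omega_{s-}|=|\bar\gamma|+|\bar\mu|\sqrt d.$$

For a position $z$, let $\upsilon_z$ be the least element of $U_e$ that is at least the integer $\varepsilon^z+\varepsilon^{-z}$. Then $\kappa\varepsilon^{-z}\le\bar\upsilon_z\le\varepsilon^{-z}$ for a constant $\kappa\in(0,1)$.

For positions $x,y,z$ with $z\le y$, let $W(x,y,z)$ say that some nonzero $(a,b,c,f)$ satisfies
$$|\alpha|+|\beta|\le\varepsilon^x,\qquad
|\bar\alpha|+|\bar\beta|\le\varepsilon^{-y},\qquad
|\bar\gamma|+|\bar\mu|\le\bar\upsilon_z.$$
Each inequality lies within a single quadratic field, and the first two force $a,b,c,f=O(\varepsilon^x)$. So $W$ is definable with linear bounds.

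If $W(x,y,z)$ holds, then $\omega_{++},\omega_{+-},\omega_{-+},\omega_{--}$ are bounded in absolute value by constant multiples of
$$\varepsilon^x,\quad\varepsilon^{-z},\quad\varepsilon^{-y},\quad\varepsilon^{-y},$$
respectively. Their product has absolute value at least $1$, so $x\ge2y+z-C$ for an integer constant $C$.

Conversely, suppose $x\ge2y+z+C$, with $C$ large enough. Minkowski's convex body theorem gives a nonzero lattice vector whose entries are bounded by $\kappa$ times those four numbers. Since $z\le y$, it witnesses $W(x,y,z)$.

Thus the least $h$ satisfying $W(h,y,z)$ is within $C$ of $2y+z$.

*Step 2: exact addition.* For $z\le y$ and $x\le K$, we have $x=2y+z$ exactly when this least $h$ exists in $[0,K+C]$ and
$$|x-h|\le C,\qquad x\equiv2y+z\pmod{2C+1}.$$
So this relation is definable. Taking $z=0$ defines halving.

If $j\le\lfloor i/2\rfloor$, then $i+j=(2\lfloor i/2\rfloor+j)+(i\bmod2)$ is definable. For arbitrary $j\le i$, add $\lfloor j/2\rfloor$ twice and then add $j\bmod2$. Hence addition on $[0,K]$ is definable.

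*Step 3: multiplication.* Form the word of length $K$ whose $i$th letter, for $0\le i<K$, lists $a_i(n_j)$ and $a_{-i-1}(n_j)$ for $j=1,2,3$. Its letters are definable by Lemma 4(b).

For any word of this format over $D^6$, let $P_j=\sum_{-K\le i<K}a_{i,j}\varepsilon^{i+K}$, where the $a_{i,j}$ are the listed digits. For our word, $n_1n_2=n_3$ is equivalent to
$$P_1P_2-\varepsilon^KP_3=0.$$

This equation can be tested in space $O(\log K)$. The two coordinates of its left side have size $2^{O(K)}$. Since $\operatorname{lcm}(1,\dots,m)\ge2^{m-1}$, it suffices to test the equation modulo every integer up to a suitable constant multiple of $K$. Each test uses Horner's rule with a fixed number of registers of $O(\log K)$ bits.

By F3, the equation is expressible in monadic second-order logic with addition of positions. Steps 1 and 2 show that we can interpret this logic with linear bounds. ∎

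## 6. A single quadratic inequality

Let $q=A+L+c$ be an integer polynomial, with quadratic part $A$ and linear part $L$. Write $A(x)=B(x,x)$, where $B$ is symmetric and bilinear.

Call $q$ *full* if $\mathrm{Lin}(q)=\Delta_0$. By Lemma 2, this is equivalent to $\mathrm{Sq}\in\mathrm{Lin}(q)$.

A *pullback* of $q$ is a polynomial $q'(t)=q(a+\sum t_iv_i)$ with $a,v_i\in\mathbb N^n$. Clearly $\mathrm{Lin}(q')\subseteq\mathrm{Lin}(q)$.

**Lemma 6.** If $A\ge0$ on $\mathbb N^n$, or $A\le0$ on $\mathbb N^n$, then $R_q\in\mathrm{Pr}$ or $q$ is full.

*Proof.* Replacing $q$ by $-q-1$ complements $R_q$. So assume $A\ge0$ on $\mathbb N^n$, and hence on $\mathbb R_{\ge0}^n$. We use induction on $n$. The case $A=0$, which includes $n=0$, is trivial. Assume $A\ne0$.

Suppose some $u\in\mathbb N^n$ has $B(u,\cdot)=0$ and $L(u)=-M<0$. Choose $v\in\mathbb N^n$ with $A(v)>0$. Then
$$q(Msv+tu)=M^2A(v)s^2+ML(v)s+c-Mt.$$
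For large $s$, the greatest $t$ making this nonnegative is $MA(v)s^2+L(v)s+\lfloor c/M\rfloor$. So $w=s^2$ exactly when $t=MA(v)w+L(v)s+\lfloor c/M\rfloor$ is a natural number that makes it nonnegative, while $t+1$ does not. Thus $q$ is full.

Otherwise $L\ge0$ on the rational cone $\{u\ge0:B(u,\cdot)=0\}$. By Farkas' lemma, $L=L_0+2B(w,\cdot)$ for some $w\in\mathbb Q^n$ and some linear form $L_0$ with nonnegative coefficients. Hence on $\mathbb N^n$,
$$q(x)\ge A(x+w)+c-A(w).$$

Fix a standard basis vector $e_i$ with $B(e_i,\cdot)\ne0$. Suppose that $q(x)<0$ and all coordinates of $y=x+w$ are at least $1$. Then $A(y\pm e_i)\ge0$, so
$$2|B(e_i,y)|\le A(y)+A(e_i)<A(w)-c+A(e_i).$$
The integer $2B(e_i,x)$ therefore has only finitely many possible values. If instead some coordinate of $y$ is less than $1$, the corresponding coordinate of $x$ is bounded.

So $\mathbb N^n\setminus R_q$ is covered by finitely many rational affine hyperplanes. By F1, their points in $\mathbb N^n$ form finitely many linear sets, each with fewer than $n$ periods. The induction hypothesis applies to the corresponding pullbacks. If one is full, then so is $q$. Otherwise $\mathbb N^n\setminus R_q$ is a finite union of affine images of Presburger sets. ∎

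**Lemma 7.** Suppose $q(s,t)$ has quadratic part $as^2+bst+a't^2$, with $a>0>a'$. If $b^2-4aa'=k^2d$ with $k\ge1$ and $d>1$ squarefree, then $G_d\in\mathrm{Lin}(q)$.

*Proof.* For large $t$ we have $q(0,t)<0$, and the positive root of $q(\cdot,t)$ is
$$f(t)=\lambda t+\nu+O(1/t),\qquad\lambda=\frac{-b+k\sqrt d}{2a}>0,$$
with $\nu$ constant. Then $g(t)=\lceil f(t)\rceil$ is the least $s\in\mathbb N$ with $q(s,t)\ge0$. So $g$ has linear growth, and its graph is in $\mathrm{Lin}(q)$.

Since $\lambda$ is a quadratic irrational, there is $\kappa>0$ with $|s-\lambda t|\ge\kappa/t$ for all integers $s$ and $t\ge1$. We claim that for a sufficiently large constant integer $M$, and all $t\ge1$,
$$s>\lambda t\iff g(m+t)\le g(m)+s\ \text{ for all integers }m\in[Mt,2Mt].\tag{1}$$

In this range $f(m+t)-f(m)=\lambda t+O(1/(Mt))$. Choose $M$ so that the error is less than $\kappa/(2t)$. If $s>\lambda t$, then $f(m+t)<f(m)+s$, and the right side of (1) follows.

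If $s<\lambda t$, then $f(m+t)>f(m)+s+\kappa/(2t)$ throughout the range. It suffices to find $m$ with $g(m)-f(m)<\kappa/(2t)$.

Put $X=Mt$. Dirichlet's theorem gives coprime $p,r$ with $1\le r\le X$ and $|r\lambda-p|<1/X$. Hence $r>\kappa X$. For $0\le j<r$,
$$f(X+j)=f(X)+jp/r+O(1/X).$$
These values are $O(1/X)$-dense modulo $1$. So some $m=X+j$ has $g(m)-f(m)=O(1/(Mt))$, which is small enough for large $M$. This proves (1).

Finally, for $y\ge1$, the inequality $x\ge y\sqrt d$ is equivalent to $kx-by>\lambda\cdot2ay$. ∎

**Proposition 8.** For every integer polynomial $q$ of degree at most two, $\mathrm{Lin}(q)$ is $\mathrm{Pr}$, some $\mathrm{Pr}_d$, or $\Delta_0$. The class can be computed from $q$.

*Proof.* By Lemma 6, we may assume that $A$ takes both signs on $\mathbb N^n$. Then $A$ has rank at least two. By continuity and homogeneity, there are $u,v\in\mathbb N^n$ with all coordinates positive and $A(u)>0>A(v)$.

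**Case 1: $A$ has rank at least three.** We show that $q$ is full.

The discriminant of $A(su+tx)$, as a form in $s,t$, is
$$H(x)=4B(u,x)^2-4A(u)A(x).$$
This is an integral quadratic form with $H(v)>0$. On $\{x:B(u,x)=0\}$ it equals $-4A(u)A$, so its rank is at least two. Hence there is $w\in\mathbb Z^n$ that is $H$-orthogonal to $v$ and has $H(w)\ne0$. For all large $m$, the vector $v_m=mv+w$ lies in $\mathbb N^n$, has $A(v_m)<0$, and satisfies
$$H(v_m)=H(v)m^2+H(w).$$

A nonconstant integer polynomial has a root modulo infinitely many primes $p$. For this polynomial, the root is simple whenever $p\nmid2H(v)H(w)$. For such a root $m$, at least one of the values at $m$ and $m+p$ is divisible by $p$ exactly once. Adding multiples of $p^2$ makes the argument arbitrarily large.

So the numbers $H(v_m)$, for large $m$, have infinitely many squarefree parts. Applying Lemma 7 to the pullbacks $q(su+tv_m)$ gives $G_d,G_e\in\mathrm{Lin}(q)$ for some $d\ne e$. By Proposition 5, $q$ is full.

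In the remaining cases $A$ has rank two. After multiplying $q$ by a positive integer, we can write
$$A=a(\ell_1^2-d\ell_2^2),$$
where $a\ne0$ is an integer, $d\ge1$ is squarefree, and $\ell_1,\ell_2$ are independent integral linear forms.

**Case 2: $d=1$.** Cover $\mathbb N^n$ by the four closed cones determined by the signs of $\ell_1-\ell_2$ and $\ell_1+\ell_2$. Decompose the points of $\mathbb N^n$ in each cone into linear sets. The periods lie in the same cone, so Lemma 6 applies to every corresponding pullback. Hence $q$ is full or $R_q\in\mathrm{Pr}$.

Now let $d>1$. The positive discriminant of $A(su+tv)$ equals
$$4a^2d\,\bigl(\ell_1(u)\ell_2(v)-\ell_1(v)\ell_2(u)\bigr)^2.\tag{2}$$
So $\mathrm{Pr}_d\subseteq\mathrm{Lin}(q)$ by Lemmas 7 and 3.

**Case 3: $d>1$, and $L$ is in the span of $\ell_1,\ell_2$.** Complete squares and clear denominators. The inequality $q\ge0$ becomes $\pm\mathrm{Nm}\,\xi\ge m$, where $m$ is a fixed integer and the coordinates of $\xi\in\mathcal O$ are integral affine functions of $x$.

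The sign of $\mathrm{Nm}\,\xi$ is determined by the signs of $\xi$ and $\bar\xi$. For fixed $j\ne0$, the set $\{\xi:\mathrm{Nm}\,\xi=j\}$ is a finite union of sets $\theta U_d$, because every orbit has a representative with $1\le|\theta|<\varepsilon$ and $|\bar\theta|\le|j|$. By Lemma 4(a), $R_q\in\mathrm{Pr}_d$. Hence $\mathrm{Lin}(q)=\mathrm{Pr}_d$.

**Case 4: $d>1$, and $L$ is not in that span.** We show that $q$ is full. We first define the norm on a strip, and then use it to define squaring.

*The norm on a half-strip.* Put $\phi=\ell_1+\ell_2\sqrt d$ and $\bar\phi=\ell_1-\ell_2\sqrt d$, so that $A=a\phi\bar\phi$. Choose $z\in\mathbb Z^n$ with $\ell_1(z)=\ell_2(z)=0$ and $L(z)=-M<0$. Then $q(x+z)=q(x)-M$.

Call $x$ *critical* if $x,x+z\in\mathbb N^n$ and $q(x)\ge0>q(x+z)$. This condition is in $\mathrm{Lin}(q)$. For critical $x$ we have $0\le q(x)<M$, so the value $q(x)$ is determined by $x$ modulo $M$. The equation
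$$a\,\mathrm{Nm}\,\phi(x)=q(x)-L(x)-c\tag{3}$$
therefore defines $\mathrm{Nm}\,\phi(x)$ for critical $x$.

The segment from $u$ to $v$ contains a real point $p$ with positive coordinates and $A(p)=0$. Since (2) is nonzero, exactly one of $\phi(p),\bar\phi(p)$ vanishes. After changing signs of the $\ell_i$ and scaling $p$ positively, we may assume $\phi(p)=1$ and $\bar\phi(p)=0$.

Fix a small $\delta>0$ and let $I=\{t:|at+L(p)|<\delta\}$. Let $\xi\in\phi(\mathbb Z^n)$ be large and positive, with $\bar\xi\in I$. The real solutions of $\phi(x)=\xi$, $\bar\phi(x)=\bar\xi$ form a translate of a fixed rational subspace. This translate contains an integer point and passes within $O(1)$ of $\xi p$. So it contains an integer point $x_0=\xi p+O(1)$, and
$$q(x_0)=\xi\bigl(a\bar\xi+L(p)\bigr)+O(1).$$

Put $x=x_0+\lfloor q(x_0)/M\rfloor z$. Both $x$ and $x+z$ are within $O(\delta\xi)+O(1)$ of $\xi p$. For small $\delta$ and large $\xi$, they lie in $\mathbb N^n$. Thus $x$ is critical, $\phi(x)=\xi$, and $x=O(\xi)$.

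Now $\phi(\mathbb Z^n)\supseteq j\mathcal O$ for some integer $j\ge1$, and $\mathrm{Nm}(j\xi)=j^2\,\mathrm{Nm}\,\xi$. By (3), there are a constant $T$ and a nonempty open interval $J$ with rational endpoints such that the graph of $\mathrm{Nm}$ on
$$\{\xi\in\mathcal O:\xi\ge T,\ \bar\xi\in J\}$$
is in $\mathrm{Lin}(q)$.

*The norm on a strip.* Write $J=(t_0-2\rho,t_0+2\rho)$. If $|\bar\xi|<\rho$, then $(\ast)$ gives $\omega\in\mathcal O$ with $|\bar\omega-t_0|<\rho$ and $|\xi|+T\le\omega\le|\xi|+O(1)$. The elements $\omega$ and $\omega\pm\xi$ lie in the half-strip, and
$$2\,\mathrm{Nm}\,\xi=\mathrm{Nm}(\omega+\xi)+\mathrm{Nm}(\omega-\xi)-2\,\mathrm{Nm}\,\omega.$$
This defines the norm for $|\bar\xi|<\rho$. Multiplication by a fixed positive power of $\varepsilon$ preserves norms and shrinks conjugates. So the graph of $\mathrm{Nm}$ on the strip $|\bar\xi|\le1+d$ is in $\mathrm{Lin}(q)$.

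*Squaring.* For $s\ge1$, we claim that $w=s^2$ exactly when there are $\xi,\eta\in\mathcal O$ with $|\xi|,|\eta|\le\varepsilon w$ and $|\bar\xi|,|\bar\eta|\le1$ such that
$$\mathrm{Nm}\,\eta=1,\quad\mathrm{Nm}\,\xi=w,\quad
\mathrm{Nm}(\xi+\eta)=w+1+2s,\quad\mathrm{Nm}(\xi+\eta\sqrt d)=w-d.$$
All four arguments lie in the strip.

Suppose these equations hold, and write $\xi\bar\eta=g+h\sqrt d$. By the first two equations, the last two left sides equal $w+1+2g$ and $w-d-2dh$. So $\xi\bar\eta=s$, and taking norms gives $w=s^2$.

Conversely, if $w=s^2$, choose $\eta\in U_d$ with $s\le\eta<\varepsilon s$ and put $\xi=s\eta$. This proves the claim, so $q$ is full.

**Effectiveness.** Whether $A$ changes sign on the nonnegative orthant is decidable in the theory of the real field. The other case distinctions, including the recursion in Lemma 6, use only rational linear algebra, linear programming, integer factorization and F1. ∎

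## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* By Propositions 8 and 5, $\mathrm{Lin}(\mathcal Q)$ is $\mathrm{Pr}$, some $\mathrm{Pr}_d$, or $\Delta_0$. It equals $\Delta_0$ exactly when some member of $\mathcal Q$ is full or two members give different classes $\mathrm{Pr}_d$. For finite $\mathcal Q$, the class is therefore computable.

The polynomials $0$, $x^2-dy^2$ and $y-x^2$ realize the three cases. The set $\{\varepsilon^i+\varepsilon^{-i}:i\in\mathbb N\}$ is in $\mathrm{Pr}_d$ and is not ultimately periodic, so $\mathrm{Pr}_d\ne\mathrm{Pr}$. Decidability in F2 gives $\mathrm{Pr}_d\ne\Delta_0$. Proposition 5 then shows that the $\mathrm{Pr}_d$ are pairwise incomparable.

By Lemma 1, it remains to define every relation of $\mathrm{Lin}(\mathcal Q)$ in $\mathsf{MSO}(\#,\mathcal Q)$. This needs an argument, because the new quantifiers apply only to numbers at most $N$.

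The logic $\mathsf{MSO}(\#)$ expresses all linear inequalities among sizes of sets [1, §4.1]. A number in $[0,cN]$ can be represented as a sum of $c$ set sizes. An atom $R_q(t_1,\dots,t_n)$ with all $t_i\le N$ can be expressed by quantifying sets of sizes $t_i$.

Let $S\in\mathrm{Lin}(\mathcal Q)$. Evaluating a linearly bounded definition of $S(z)$ involves only numbers of size $O(1+\max z_i)$. So, for some rational $\delta\in(0,1]$ and all large $N$, the logic expresses $S$ on arguments at most $\delta N$.

The case $\mathrm{Lin}(\mathcal Q)=\mathrm{Pr}$ is immediate. If $\mathrm{Lin}(\mathcal Q)=\Delta_0$, take $S=\mathrm{Sq}$ and apply Lemma 2.

If $\mathrm{Lin}(\mathcal Q)=\mathrm{Pr}_d$, take $S=G_d$. By Lemma 3, it suffices to express the sign of $\xi=x-y\sqrt d$ for $x,y\le cN$, where $c$ is any constant. Choose an integer $k$ and rationals $\rho>0$ and $r$ with
$$c(1+\sqrt d)\varepsilon^{-k}\le\delta,\qquad
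\rho\varepsilon^k\le\delta,\qquad
c\,|r-\sqrt d|\le\rho/2.$$
If $|x-ry|>\rho N/2$, then $\xi$ has the sign of $x-ry$. Otherwise $|\xi|\le\rho N$, and so $\|\varepsilon^k\xi\|\le\delta N$. The coordinates of $\varepsilon^k\xi$ are then at most $\delta N$ in absolute value, and they are fixed linear forms in $x,y$. Its sign, which is the sign of $\xi$, is therefore expressible. ∎

*Proof of Corollary C.* In cases 1 and 2, Lemma 1 reduces finite satisfiability to the decidable theory of $(\mathbb N,+)$ or $(\mathbb N,+,G_d)$.

In case 3, fix a definition of squaring. The construction above then turns each Diophantine equation effectively into a sentence that has a finite model exactly when the equation is solvable in $\mathbb N$. Finite satisfiability is therefore undecidable, by the unsolvability of Hilbert's tenth problem. Finiteness is expressible in $\mathsf{MSO}(\#)$ [1, §2], so general satisfiability is undecidable too.

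It remains to decide general satisfiability in cases 1 and 2. The translation of $\mathsf{MSO}(\#,\mathcal Q)$ in Lemma 1 also works for cardinals, if we quantify over both summands whenever a region is split. It gives a first-order sentence about the cardinals below $\aleph_\alpha$, with addition and the comparisons from $\mathcal Q$. That sentence is true exactly when the original sentence has a model of size below $\aleph_\alpha$.

This cardinal structure is definable, uniformly in $\alpha$, in the disjoint union of $(\mathbb N,+,(R_q)_{q\in\mathcal Q})$ and $(\alpha,<)$. Indeed, a sum with an infinite term is a maximum. To evaluate $q_+\ge q_-$, discard the monomials with a zero factor. If a remaining monomial has an infinite factor, the largest infinite factors on the two sides decide the comparison. Otherwise, replace the infinite arguments by $0$ and use $R_q$.

A first-order sentence about a disjoint union is effectively a Boolean combination of sentences about the two parts [4]. Those about the first part are decidable by Theorem B and F2. What remains is whether some well-order satisfies a given first-order sentence, and this is decidable [13]. ∎

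## 8. Higher degrees

The effective classification cannot extend to degree four. Any Diophantine equation can be rewritten as a system of quadratic equations $p_i(x)=0$. Put
$$q=-\sum_ip_i(x)^2-(w-u^2)^2.$$
If the system has no solution in $\mathbb N$, then $R_q$ is empty and $\mathsf{MSO}(\#,\{q\})$ captures $\mathrm{Pr}$. If it has one, substituting that solution defines $\mathrm{Sq}$, and the argument of Section 7 shows that the logic captures $\Delta_0$. No algorithm distinguishes these two cases. We leave the classification in degree three open.
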